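\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\tu}{\widetilde u}

\begin{document}

\title[Nonuniform continuity for wave maps]
{A short proof of the nonuniform continuity of the wave map solution operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{AMS Subject Classification: 35L70, 58J45.
Wave maps, critical regularity, nonuniform dependence, Mazur's lemma}

\begin{abstract}
We give an elementary proof of the theorem of D'Ancona and Georgiev that
wave maps into a general curved target do not depend uniformly continuously
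on small data in the critical Sobolev norms. The counterexample is built
from the rescalings of a single free wave. It works in every space dimension
and needs no product, commutator or composition estimate of fractional order.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a smooth Riemannian manifold, isometrically embedded in $\R^m$
and passing through the origin, and let $n\geq1$. A smooth function
$u:\R\times\R^n\to N$ is a \emph{wave map} if
\begin{equation}\label{wm}
   \square u\perp T_uN,\qquad \square=\de_t^2-\Delta .
\end{equation}
We write $\de_0=\de_t$, $\de_j=\de_{x_j}$. In the Cauchy problem one
prescribes
\begin{equation}\label{data}
   u(0,x)=u_0(x)\in N,\qquad \de_tu(0,x)=u_1(x)\in T_{u_0(x)}N.
\end{equation}
The data are measured as $\R^m$ valued functions, using the norms
$$\|F\|_{H^\sigma}=\|(1+|\xi|^2)^{\sigma/2}\widehat F\|_{L^2},\qquad
  \|F\|_{\dot H^\sigma}=\||\xi|^{\sigma}\widehat F\|_{L^2},$$
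where the Fourier transform is unitary and the value $+\infty$ is allowed.
For background we refer to \cite{SS} and \cite{DG2}.

The scaling $u(t,x)\mapsto u(Rt,Rx)$ makes $H^{n/2}\times H^{n/2-1}$ the
critical space of data. The following results bear on our problem.
\begin{itemize}
\item For $n\geq2$, local well-posedness holds in $H^s\times H^{s-1}$
whenever $s>n/2$ (Klainerman, Machedon, Selberg; see \cite{KS}).
\item For $n\geq2$ and data of small critical norm, Tao \cite{Ta2} proved
global regularity of maps into spheres. Tataru \cite{Tat} obtained rough
solutions and continuous dependence for a large class of targets.
For $n=1$ the critical problem is in general ill posed \cite{Ta1}.
\item At the critical regularity the solution operator is not twice
differentiable, even for maps into the circle (Keel and Tao \cite{KT}).
Scalar equations of the same type can be ill posed (Nakanishi and Ohta
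\cite{NO}).
\end{itemize}

D'Ancona and Georgiev \cite{DG} showed that uniform continuity fails under a
very weak condition on $N$. Our purpose is to give a short proof of their
theorem. As in their argument, a \emph{solution map} $\Phi$ is understood to
return the classical solution when the data are smooth and compactly
supported and such a solution exists.

\begin{thm}\label{thm1}
Suppose that $N$ contains a geodesic $\ga:\,]-s_0,s_0[\,\to N$ with
\begin{equation}\label{gamma}
   \ga(0)=0,\qquad \ga''(0)\neq0.
\end{equation}
Let $T>0$, and let $\Phi:(u_0,u_1)\mapsto u$ be a solution map for
\eqref{wm}, \eqref{data} on a neighbourhood $U$ of $0$ in the space of
$H^{n/2}\times H^{n/2-1}$ data. Then $\Phi$ is uniformly continuous
neither as a map
$$U\to C([0,T];\dot H^{n/2}(\R^n,\R^m))$$
nor as a map
$$U\to C^1([0,T];\dot H^{n/2-1}(\R^n,\R^m)).$$
\end{thm}

Both assertions follow from a statement about smooth solutions, which is
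what we shall prove: \emph{for every $r>0$ there is $\ep>0$ such that, for
every $\del>0$, there are two global smooth wave maps $u,\tu$ whose data
are supported in $\{|x|\leq T+1\}$, have $H^{n/2}\times H^{n/2-1}$ norm
less than $r$, and satisfy}
\begin{equation}\label{close}
   \tu(0)=u(0),\qquad \|\de_t(\tu-u)(0)\|_{H^{n/2-1}}<\del,
\end{equation}
\emph{whereas}
\begin{equation}\label{far}
   \|\de_\al(\tu-u)(T)\|_{\dot H^{n/2-1}}\geq\ep
   \qquad\text{\emph{for }}\al=0,1.
\end{equation}
The case $\al=0$ gives the second assertion. The case $\al=1$ gives the
first, because $\|\de_1F\|_{\dot H^{n/2-1}}\leq\|F\|_{\dot H^{n/2}}$.

\begin{remark}\label{geo}
If $v$ is a \emph{free wave}, that is, a smooth real solution of
$\square v=0$, and $|v|<s_0$, then $\ga(v)$ is a wave map. Indeed,
$\square(\ga(v))=\ga''(v)(v_t^2-|\nabla v|^2)$, and $\ga''$ is normal to
$N$. We take from \cite{DG} the use of these classical solutions, and also
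the idea of comparing $\ga(v)$ with $\ga(v+z)$, where $v$ focuses at a point
and $z$ has small data but is not small at that point. Pairs of solutions of
high frequency which differ by a perturbation of lower frequency are familiar
from other equations too; see e.g.\ \cite{KTz}.
\end{remark}

\begin{remark}
Our proof departs from that of \cite{DG} in two ways.

First, $z$ is built there from the fundamental solution, separately for even
and odd $n$, and is then normalized at a maximum point. Here $z$ is an
average of the rescalings of $v$ itself, made odd in time. Averaging over
scales is the classical way to see that $H^{n/2}\not\subset L^\infty$, and
the relevance of this to wave maps is well known \cite{KT,NO,Ta2}. We let
Mazur's lemma choose the average, so that the pointwise bounds on $z$ follow
from convexity.

Second, we keep $z$ fixed and let the scale of $v$ tend to zero. The
difference of the two solutions then has an explicit nonzero rescaled limit,
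which one test function detects. This replaces the Taylor expansion and the
Moser estimate used in \cite{DG}, as well as all the multiplicative
inequalities in the Appendix of that paper.
\end{remark}

The construction is compatible with radial symmetry. The next result is
proved in \cite{DG} for $n=2$ and complete $N$; it is also announced there
that completeness can be removed by a more involved construction.

\begin{prop}\label{prop1}
Let $n\geq2$ and assume only \eqref{gamma}. Then Theorem \ref{thm1} remains
true for the restriction of $\Phi$ to radial data.
\end{prop}

\section{Proof of Theorem \ref{thm1}}

We parametrize $\ga$ so that $|\ga'|=1$. By \eqref{gamma} we can fix
$b\in\,]0,s_0[$ such that
\begin{equation}\label{inj}
   \ga'\ \text{is injective on }[-b,b].
\end{equation}
Take a real $f\in C_0^\infty(\R^n)$, supported in the unit ball, with
$f(0)=1$. Let $V$ be the free wave with
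$$V(0)=f,\qquad \de_tV(0)=\de_1f.$$
Then $\widehat V(t,\xi)=\big(\cos t|\xi|+i\xi_1|\xi|^{-1}\sin t|\xi|\big)
\widehat f(\xi)$, and hence
\begin{equation}\label{four}
   |\de_t^j\widehat V(t,\xi)|\leq|\xi|^j|\widehat f(\xi)|,\qquad j\geq0.
\end{equation}
In particular, $V$ and each of its derivatives are bounded in
$L^2(\R^n)\cap L^\infty(\R^n)$, uniformly in $t\in\R$. Writing
$V(t,0)=(2\pi)^{-n/2}\int\widehat V(t,\xi)\,d\xi$ in polar coordinates and
applying the Riemann--Lebesgue lemma, we also get
\begin{equation}\label{RL}
   V(t,0)\to0\qquad\text{as }|t|\to\infty.
\end{equation}

For $\la>0$ with $\la\sup|V|\leq b/3$, and for $R\geq1$, put
$$v_R(t,x)=\la V(R(t-T),Rx),\qquad u_R=\ga(v_R).$$
By finite speed of propagation, the data of $v_R$ and $u_R$ at $t=0$ are
supported in $\{|x|\leq T+1\}$. To estimate them we use the scaling
inequality
\begin{equation}\label{scal}
   \|F(R\,\cdot)\|_{H^\sigma}\leq R^{\sigma-n/2}\|F\|_{H^\sigma},
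   \qquad \sigma\geq0,\quad R\geq1,
\end{equation}
which follows from $1+R^2|\xi|^2\leq R^2(1+|\xi|^2)$.

\begin{lemma}\label{lem1}
There is a constant $C$, independent of $\la$ and $R$, such that
\begin{equation}\label{small}
   \|u_R(0)\|_{H^{n/2}}+\|\de_tu_R(0)\|_{H^{n/2-1}}\leq C\la.
\end{equation}
Moreover, for each fixed $\phi\in C_0^\infty(\R^n)$,
\begin{equation}\label{conv}
   \ga'(v_R(0))\,\phi\to\ga'(0)\,\phi\quad\text{in }H^{n/2-1}
   \quad\text{as }R\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Consider
$$F_1=\ga(\la V),\qquad F_2=\de_tF_1,\qquad F_3=\ga'(\la V)-\ga'(0).$$
The derivatives of $V$ are bounded, as are those of $\ga$ on $[-b,b]$. By the
mean value theorem and the chain rule, each $F_i$ and its derivatives up to
order $n$ are therefore bounded pointwise by
$C\la\sum_{|\beta|\leq n+1}|\de_{t,x}^\beta V|$. Thus
$\|F_i(t)\|_{H^n}\leq C\la$ for all $t$, and \eqref{scal} gives
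\begin{equation}\label{Fi}
   \|F_i(-RT,R\,\cdot)\|_{H^\sigma}\leq C\la R^{\sigma-n/2},
   \qquad 0\leq\sigma\leq n.
\end{equation}
Since $u_R(0)=F_1(-RT,R\,\cdot)$ and $\de_tu_R(0)=RF_2(-RT,R\,\cdot)$, we
obtain \eqref{small} by taking $\sigma=n/2$ and $\sigma=n/2-1$. (For $n=1$
only the first choice is needed: then $V=f(x+t)$, so
$\de_tu_R=\de_xu_R$.)

Next, let $k\geq0$ be the integer with $n/2-1\leq k<n/2$. By \eqref{Fi} with
$i=3$, the function $\ga'(v_R(0))-\ga'(0)$ tends to $0$ in $H^k$. By the
Leibniz rule so does its product with $\phi$, and \eqref{conv} follows.
\end{proof}

The perturbation comes from the same family $v_R$. We use Mazur's lemma
\cite[Corollary 3.8]{Br}: \emph{if a sequence in a Banach space tends weakly
to $0$, then its terms have finite convex combinations of arbitrarily small
norm.}

\begin{lemma}\label{lem2}
For every $\del>0$ there is a free wave $z$ with data $z(0)=0$,
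$\de_tz(0)=\phi$, where $\phi$ is supported in $\{|x|\leq T+1\}$, such that
$$\|\phi\|_{H^{n/2-1}}<\del,\qquad \sup|z|\leq 2b/3,\qquad z(T,0)=\la/2.$$
\end{lemma}

\begin{proof}
The free waves $z_R(t,x)=v_R(t,x)-v_R(-t,x)$ have data $(0,\phi_R)$, with
$\phi_R=2\de_tv_R(0)$. By \eqref{RL}, for all large $R$ they satisfy
\begin{equation}\label{convex}
   \sup|z_R|\leq 2b/3,\qquad z_R(T,0)=\la-\la V(-2RT,0)\geq\la/2.
\end{equation}
By \eqref{four} and \eqref{scal},
$$\|\phi_R\|_{H^{\sigma-1}}\leq2\la\|f(R\,\cdot)\|_{H^\sigma}
   \leq2\la R^{\sigma-n/2}\|f\|_{H^\sigma},\qquad\sigma\geq0.$$
So $\phi_R$ is bounded in $H^{n/2-1}$ and tends to $0$ in $H^{-1}$ as
$R\to\infty$. Hence it tends weakly to $0$ in $H^{n/2-1}$. By Mazur's lemma,
some finite convex combination of waves $z_R$ satisfying \eqref{convex} has
initial velocity of $H^{n/2-1}$ norm less than $\del$. This combination
still obeys both inequalities in \eqref{convex}. Multiplying it by a number
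in $]0,1]$, we make its value at $(T,0)$ equal to $\la/2$.
\end{proof}

We can now prove \eqref{close} and \eqref{far}. Given $r$, fix $\la$ as above
and so small that $C\la<r/2$ in \eqref{small}. The function
$$h=\la\,\big[\ga'(\la f+\la/2)-\ga'(\la f)\big]\,\de_1f\ \in C_0^\infty$$
is not identically zero, by \eqref{inj}. We can therefore choose a Schwartz
function $\psi$, with $\widehat\psi$ vanishing near the origin, such that
$$\|\psi\|_{\dot H^{1-n/2}}=1,\qquad
  2\ep:=\Big|\int h\,\psi\,dx\Big|>0.$$

With $\ep$ now fixed, let $0<\del<r/2$ be arbitrary, take $z$ from Lemma
\ref{lem2}, and set
$$\tu_R=\ga(v_R+z).$$
Since $|v_R|+|z|\leq b$, both $u_R$ and $\tu_R$ are global smooth wave maps
by Remark \ref{geo}. At $t=0$ we have
$$\tu_R(0)=u_R(0),\qquad \de_t(\tu_R-u_R)(0)=\ga'(v_R(0))\,\phi.$$
By \eqref{conv} and $|\ga'(0)|=1$, condition \eqref{close} holds for all
large $R$, and then both pairs of data have norm less than $r$.

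At $t=T$ we magnify the difference near $x=0$. For $\al=0$ or $1$, let
$$h_R(x)=R^{-1}\big(\de_\al\tu_R-\de_\al u_R\big)(T,x/R).$$
Recalling that $V(0)=f$ and $\de_0V(0)=\de_1V(0)=\de_1f$, we find
$$h_R=\la\,\big[\ga'(\la f+z)-\ga'(\la f)\big]\,\de_1f
       +R^{-1}\ga'(\la f+z)\,\de_\al z,$$
where $z$ and $\de_\al z$ are evaluated at $(T,x/R)$. Now $z(T,\cdot)$ and
$\de_\al z(T,\cdot)$ are fixed $C_0^\infty$ functions, and $z(T,0)=\la/2$.
Hence the $h_R$ are uniformly bounded and tend pointwise to $h$. By scale
invariance, duality and dominated convergence,
$$\|\de_\al(\tu_R-u_R)(T)\|_{\dot H^{n/2-1}}=\|h_R\|_{\dot H^{n/2-1}}
   \geq\Big|\int h_R\,\psi\,dx\Big|\longrightarrow2\ep
   \qquad\text{as }R\to\infty.$$
Thus \eqref{far} also holds for all large $R$, and the theorem is proved.
\qed

\section{Proof of Proposition \ref{prop1}}

Take $f$ radial, and give $V$ the data $(f,\Delta f)$ instead of
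$(f,\de_1f)$. All the waves and wave maps of Section 2 are then radial. Since
$$\widehat V(t,\xi)=\big(\cos t|\xi|-|\xi|\sin t|\xi|\big)\widehat f(\xi),$$
we still have \eqref{RL}, and \eqref{four} holds with $(1-\Delta)f$ in place
of $f$ on the right. With this replacement, the proofs of Lemma \ref{lem1}
(for $n\geq2$) and Lemma \ref{lem2} go through unchanged.

In the last step, the limit $h$ is the same as before when $\al=1$. When
$\al=0$, its factor $\de_1f$ becomes $\Delta f$, which is also not
identically zero. We choose a test function $\psi$ for each of the two
limits, let $\ep$ be the smaller of the two resulting constants, and
conclude as above.
\qed

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, \emph{Functional analysis, Sobolev spaces and partial
differential equations}, Springer, New York, 2011.

\bibitem{DG} P. D'Ancona and V. Georgiev, \emph{On the continuity of the
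solution operator to the wave map system}, Comm. Pure Appl. Math.
\textbf{57} (2004), 357--383; arXiv:math/0212194.

\bibitem{DG2} P. D'Ancona and V. Georgiev, \emph{Wave maps and ill-posedness
of their Cauchy problem}, in: New trends in the theory of hyperbolic
equations, Oper. Theory Adv. Appl. \textbf{159}, Birkh\"auser, Basel, 2005,
1--111.

\bibitem{KT} M. Keel and T. Tao, \emph{Local and global well-posedness of
wave maps on $\R^{1+1}$ for rough data}, Internat. Math. Res. Notices (1998),
no.~21, 1117--1156.

\bibitem{KS} S. Klainerman and S. Selberg, \emph{Remark on the optimal
regularity for equations of wave maps type}, Comm. Partial Differential
Equations \textbf{22} (1997), 901--918.

\bibitem{KTz} H. Koch and N. Tzvetkov, \emph{Nonlinear wave interactions for
the Benjamin--Ono equation}, Int. Math. Res. Not. (2005), no.~30, 1833--1847.

\bibitem{NO} K. Nakanishi and M. Ohta, \emph{On global existence of solutions
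to nonlinear wave equations of wave map type}, Nonlinear Anal. \textbf{42}
(2000), 1231--1252.

\bibitem{SS} J. Shatah and M. Struwe, \emph{Geometric wave equations},
Courant Lecture Notes in Mathematics \textbf{2}, New York, 1998.

\bibitem{Ta1} T. Tao, \emph{Ill-posedness for one-dimensional wave maps at
the critical regularity}, Amer. J. Math. \textbf{122} (2000), 451--463.

\bibitem{Ta2} T. Tao, \emph{Global regularity of wave maps}, I, Internat.
Math. Res. Notices (2001), no.~6, 299--328; II, Comm. Math. Phys.
\textbf{224} (2001), 443--544.

\bibitem{Tat} D. Tataru, \emph{Rough solutions for the wave maps equation},
Amer. J. Math. \textbf{127} (2005), 293--377.

\end{thebibliography}

\end{document}
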